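\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\title[The Pauli existence problem]{The optimal exponent in the approximate Pauli existence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the densities $|\psi|^2$ and $|\hat\psi|^2$ of a function on $\R^d$ can be prescribed, with errors measured in the Wasserstein distance. If $|\psi|^2$ is a fixed regular density and the target for $|\hat\psi|^2$ is an arbitrary probability measure in a cube of side $R$, then the worst-case error is $R^{1/2+o(1)}$ in every dimension, although mixed states achieve a bounded error. If an error $\alpha$ is admitted in $|\psi|^2$, then $R$ is replaced by $\min(R,1/\alpha)$. The obstruction comes from Behrend's sets, and the construction from optimal transport. In particular, phase-only beam shaping cannot reach the diffraction limit for general targets.
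\end{abstract}

\section{Introduction}
A function and its Fourier transform cannot be chosen independently. Their moduli are coupled much more loosely, because the phase is at our disposal. How much freedom the phase provides is an old question of quantum mechanics, of optics, and of harmonic analysis.

A unit vector $\psi\in L^2(\R^d)$ defines two probability densities
\begin{equation}\label{eq:pauli}
 |\psi|^2=\rho,\qquad |\hat\psi|^2=\sigma ,
\end{equation}
the distributions of position and momentum. Pauli \cite{Pa} asked whether they determine $\psi$. We are concerned with the existence part of this problem: \emph{which pairs $(\rho,\sigma)$ occur?} In optics, $\rho$ is the intensity of a laser beam, the argument of $\psi$ is imposed by a phase mask, and $\sigma$ is the desired far field. Solving \eqref{eq:pauli} is then called lossless beam shaping \cite{GS,RD}.

Exact solutions need not exist. For instance, there are none if both densities have compact support. It is therefore natural to ask for the accuracy with which \eqref{eq:pauli} can always be solved, and in particular whether this accuracy is the one dictated by the uncertainty principle. We answer both questions. For two arbitrary measures the uncertainty principle gives the correct order. For a fixed regular $\rho$ there is a second and much stronger obstruction, which is of an arithmetic nature.

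\vspace{2mm}

\textbf{A quantitative formulation.}
For positive measures $\mu,\nu$ of the same finite mass let
\[
 W(\mu,\nu)=\sup\Big\{\int u\,d(\mu-\nu): u:\R^d\to\R \text{ bounded and $1$-Lipschitz}\Big\}
\]
be the Wasserstein distance. We identify densities with measures. The quantity $W(|\hat\psi|^2,\sigma)$ is the mean distance by which the energy misses its target, and it makes sense for targets without any regularity, such as arrays of points. The regularity of $\rho$ is measured by
\[
 J=J(\rho)=\|\nabla\sqrt\rho\|_2 ,
\]
which is, up to a constant, the width of a diffraction-limited spot. For $\alpha\ge0$ and $R>0$ we study the worst-case error
\[
 E_\rho(\alpha,R)=\sup_{\sigma}\ \inf\big\{W(|\hat\psi|^2,\sigma):\ \|\psi\|_2=1,\ W(|\psi|^2,\rho)\le\alpha\big\},
\]
where $\sigma$ runs over all probability measures on $[0,R]^d$. The case $\alpha=0$ is the phase-only problem.

For mixed states the corresponding question is easy. The mixture of the functions $e^{2\pi i\xi\cdot x}\sqrt{\rho(x)}$ with weights $d\sigma(\xi)$ has position density $\rho$, and its momentum density is within $J/(2\pi)$ of $\sigma$, whatever $R$ may be. Consequently no convex constraint on the pair $(|\psi|^2,|\hat\psi|^2)$ can show that $E_\rho$ is unbounded.

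\vspace{2mm}

\textbf{Results.}
Our first theorem shows that a single function falls short of this accuracy by almost a factor $\sqrt R$.

\begin{theorem}[Necessary condition for approximation]\label{thm:nec}
Let $\rho$ be a bounded probability density on $\R^d$ with $J(\rho)<\infty$. There are $C,R_0>0$, depending only on $d$ and $\rho$, with the following property. For every $R\ge R_0$ there is a probability measure $\sigma$ on $[0,R]^d$ such that every unit vector $\psi\in L^2(\R^d)$ with
$W(|\psi|^2,\rho)\le R^{-1}e^{-C\sqrt{\log R}}$ satisfies
\[
 W(|\hat\psi|^2,\sigma)\ge R^{1/2}e^{-C\sqrt{\log R}} .
\]
\end{theorem}

The measure $\sigma$ is equidistributed on a Behrend set \cite{Be}. Such a set is the image of a sphere in a lattice of high dimension. The proof rests on the observation that a Laplace eigenfunction on a torus with almost constant modulus is close to a single character.

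The second theorem shows that both exponents in Theorem \ref{thm:nec} are best possible.

\begin{theorem}[Sufficient condition for approximation]\label{thm:suf}
Let $\rho$ be a probability density on $\R^d$ with $J=J(\rho)<\infty$, let $R\ge J$, and let $\sigma$ be a probability measure on $\R^d$.
\begin{enumerate}
\item[(i)] If $\supp\sigma\subseteq[0,R]^d$, then there is a smooth real function $\Phi$ such that $\psi=e^{2\pi i\Phi}\sqrt\rho$ satisfies $W(|\hat\psi|^2,\sigma)\le C_d\sqrt{JR}$.
\item[(ii)] Without any assumption on $\sigma$, there is a unit vector $\psi\in L^2(\R^d)$ with
\[
 W(|\psi|^2,\rho)\le C_d/R\qquad\text{and}\qquad W(|\hat\psi|^2,\sigma)\le C_d\sqrt{JR}.
\]
\end{enumerate}
The constant $C_d$ depends only on the dimension.
\end{theorem}

Together the two theorems determine the worst-case error in both parameters.

\begin{corollary}\label{cor:rate}
Let $\rho$ be as in Theorem \ref{thm:nec} and put $T=\min(R,1/\alpha)$. If $T$ is sufficiently large, then
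\[
 T^{1/2}e^{-C\sqrt{\log T}}\le E_\rho(\alpha,R)\le C\,T^{1/2},
\]
where $C$ depends only on $d$ and $\rho$.
\end{corollary}

When $\rho$ is arbitrary as well, we obtain a converse of the uncertainty principle.

\begin{corollary}\label{cor:heis}
For any two probability measures $\rho,\sigma$ on $\R^d$ and every $\alpha>0$ there is a unit vector $\psi\in L^2(\R^d)$ with $W(|\psi|^2,\rho)\le\alpha$ and $W(|\hat\psi|^2,\sigma)\le C_d/\alpha$.
\end{corollary}

For $\rho=\sigma=\delta_0$ the two distances are the first absolute moments of $|\psi|^2$ and $|\hat\psi|^2$. Their product is bounded below \cite{FS}, so Corollary \ref{cor:heis} is optimal up to the constant.

\vspace{2mm}

\textbf{Related problems in the literature.}
Most of the work on Pauli's problem concerns uniqueness, see \cite{Co,Is}. The Wasserstein distance was introduced into the study of position and momentum by Werner \cite{We}. The covariant phase-space measurements used there blur both distributions on reciprocal scales, and Corollary \ref{cor:heis} for mixed states follows in the same way by mixing coherent states.

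In optics the standard choice of phase comes from geometrical optics: one makes $\nabla\Phi$ transport $\rho$ to $\sigma$. This idea goes back to Bryngdahl \cite{Br}. It was analyzed with the method of stationary phase by Romero and Dickey \cite{RD}, and it was combined with optimal transport and iterative refinement in \cite{Sw}. These are the closest predecessors of Theorem \ref{thm:suf}(i), whose phase is a mollified transport potential. What we add is an error bound that requires no regularity of the target or of the transport map, and the fact that no other choice of phase has a better exponent. Upper bounds for the efficiency of a phase mask with a given target were derived by Wyrowski \cite{Wy}. We are not aware of an earlier determination of the worst-case exponent.

Particular targets can be approximated very well. The best known instance is Kahane's construction of ultraflat polynomials \cite{Ka,BB}. For the related design of flat-top beams see \cite{Du}.

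\vspace{2mm}

\textbf{Outlook.}
We settle the approximate problem at the level of exponents. We do not characterize the pairs for which \eqref{eq:pauli} has an exact solution, and we do not know whether the factor $e^{-C\sqrt{\log T}}$ can be removed. It has the same shape as the density in Behrend's construction, and the precise order may well depend on questions about arithmetic progressions.

Section \ref{S2} collects the tools. Theorem \ref{thm:nec} is proved in Section \ref{S3}. Theorem \ref{thm:suf} and the corollaries are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}
We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\mathcal Ff(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The notation $X\lesssim Y$ means $X\le CY$ with a constant that depends only on $d$, and in Section \ref{S3} also on $\rho$.

The distance $W$ satisfies the triangle inequality and is subadditive under sums of measures. Moving a convolution onto the test function gives
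\begin{equation}\label{eq:conv}
 W(\mu*\theta,\mu)\le\mu(\R^d)\int|x|\theta(x)\,dx,\qquad
 \|(\mu-\nu)*\kappa\|_1\le\|\nabla\kappa\|_1\,W(\mu,\nu)
\end{equation}
for every probability density $\theta$ and every real Schwartz function $\kappa$.

If $v$ is $L$-Lipschitz and $r\in W^{1,1}(\R^d)$, then
\begin{multline}\label{eq:second}
 \Big|\int\big(v(y+h)+v(y-h)-2v(y)\big)r(y)\,dy\Big|\\
 =\Big|\int\big(v(y+h)-v(y)\big)\big(r(y)-r(y+h)\big)dy\Big|\le L|h|^2\|\nabla r\|_1 .
\end{multline}
Note that $\|\nabla\rho\|_1\le2J$ and $\|\nabla\rho\|_2\le2J\|\rho\|_\infty^{1/2}$.

We will use the theorem of Brenier and McCann in the following form.

\begin{theorem}[\cite{Bre,Mc}]\label{thm:brenier}
Let $\rho$ be a probability density on $\R^d$ and let $\nu$ be a probability measure on $[0,R]^d$. Then there is a convex function $\varphi:\R^d\to\R$ with $\nabla\varphi\in[0,R]^d$ almost everywhere such that $\nabla\varphi$ maps $\rho$ to $\nu$.
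\end{theorem}

The potential in \cite{Mc} may be infinite away from the support of $\rho$. To obtain the version above, replace it by the supremum of its supporting affine functions with slope in $[0,R]^d$.

The next lemma controls the effect of a phase factor on the momentum distribution.

\begin{lemma}\label{lem:phase}
If $\chi\in C_c^\infty(\R^d)$ is real and $f\in L^2(\R^d)$, then
\[
 W\big(|\mathcal F(e(\chi)f)|^2,|\hat f|^2\big)\le2\pi\|f\|_2^2\int|\xi|\,|\hat\chi(\xi)|\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $u$ be bounded and $1$-Lipschitz, let $u(D)$ be the Fourier multiplier with symbol $u$, and let $M_\xi$ be multiplication by $e(\xi\cdot x)$. The commutator
\[
 [u(D),\chi]=\int\hat\chi(\xi)M_\xi\big(u(D+\xi)-u(D)\big)\,d\xi
\]
has norm at most $\int|\xi||\hat\chi|$. The derivative of $e(-t\chi)u(D)e(t\chi)$ with respect to $t$ equals $2\pi i\,e(-t\chi)[u(D),\chi]e(t\chi)$. Integrate over $0\le t\le1$ and evaluate the quadratic form at $f$.
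\end{proof}

We also need bandlimited square roots that preserve the mass exactly.

\begin{lemma}\label{lem:root}
Let $r\ge0$ with $\sqrt r\in H^1(\R^d)$, and let $R>0$. There is $a\in L^2(\R^d)$ with $\supp\hat a\subseteq[-R/4,R/4]^d$ and
\[
 \|a\|_2^2=\|r\|_1,\qquad\|\nabla a\|_2\lesssim\|\nabla\sqrt r\|_2,\qquad W(|a|^2,r)\lesssim\|r\|_1/R .
\]
\end{lemma}

\begin{proof}
By scaling we may take $R=4$. Let $\gamma$ be a tensor product of Meyer's scaling function \cite{Me}. It is a real Schwartz function with $\supp\hat\gamma\subseteq[-2/3,2/3]^d$ whose translates $\gamma_n=\gamma(\cdot-n)$, $n\in\Z^d$, are orthonormal. Put
\[
 c_n=\|\sqrt r\|_{L^2(n+[0,1]^d)},\qquad a=\sum_nc_n\gamma_n .
\]
Then $\|a\|_2^2=\sum c_n^2=\|r\|_1$. Since $|\xi_i|\lesssim|e(\xi_i)-1|$ on the support of $\hat\gamma$, we have, with the unit vectors $\mathbf e_i$,
\[
 \|\partial_ia\|_2^2\lesssim\|a(\cdot+\mathbf e_i)-a\|_2^2=\sum_n|c_{n+\mathbf e_i}-c_n|^2
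 \le\|\sqrt r(\cdot+\mathbf e_i)-\sqrt r\|_2^2\le\|\partial_i\sqrt r\|_2^2 .
\]
For bounded $1$-Lipschitz $u$, orthonormality gives
\begin{align*}
 \Big|\int u|a|^2-\sum_nc_n^2u(n)\Big|&=\Big|\sum_{n,n'}c_nc_{n'}\int(u-u(n))\gamma_n\gamma_{n'}\Big|\\
 &\lesssim\sum_{n,n'}\frac{c_nc_{n'}}{(1+|n-n'|)^{d+1}}\lesssim\|r\|_1 .
\end{align*}
Finally, $|\sum_nc_n^2u(n)-\int ur|\le\sqrt d\,\|r\|_1$.
\end{proof}

\section{Necessary condition for approximation}\label{S3}
We begin on the torus $\T^k=\R^k/\Z^k$. If $H$ has constant modulus, then its current $\Ip(\overline H\nabla H)$ is curl free. If $H$ is an eigenfunction of the Laplacian, then its current is divergence free. A field with both properties is constant, and then $H$ is a multiple of a character. We need a stable version of this argument with polynomial dependence on all parameters.

\begin{lemma}\label{lem:rigid}
Let $N,A\ge1$ and $\lambda\in\R$. Let $H(y)=\sum_{|a|_\infty\le N}c_ae(a\cdot y)$ be a trigonometric polynomial on $\T^k$ with $|H|\le A$. Put $n=\|H\|_2^2$ and $p=\max_a|c_a|^2$. Then
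\[
 n^4(n-p)\le(2kNA)^{C_0}\Big(\big\||H|^2-n\big\|_2^2+\|(\Delta+\lambda)H\|_2^2\Big)
\]
with an absolute constant $C_0$.
\end{lemma}

\begin{proof}
We may assume $n>0$. Let $\mathcal E^2$ be the sum of the two squared norms on the right. We call a function \emph{small} if its $L^2$-norm is at most $(2kNA)^C\mathcal E$ for an absolute $C$. We have $n\le A^2$, and $|\partial_jH|\le2\pi NA$ by Bernstein's inequality.

Write $\overline H\nabla H=q+iv$ with real vector fields $q$ and $v$. The field $q=\frac12\nabla(|H|^2-n)$ is small, because $|H|^2$ has degree at most $2N$ in each variable. The function
\[
 \dv v=\Ip(\overline H\Delta H)=\Ip\big(\overline H(\Delta+\lambda)H\big)
\]
is small as well. Next,
\[
 \partial_lv_j-\partial_jv_l=2\Ip\big(\overline{\partial_lH}\,\partial_jH\big),\qquad
 |H|^2\Ip\big(\overline{\partial_lH}\,\partial_jH\big)=q_lv_j-v_lq_j .
\]
Since $q$ and $|H|^2-n$ are small, so is $n(\partial_lv_j-\partial_jv_l)$. Let $v_0$ be the mean of $v$. By Parseval's identity,
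\[
 4\pi^2\|v-v_0\|_2^2\le\sum_{j,l}\|\partial_lv_j\|_2^2=\|\dv v\|_2^2+\sum_{l<j}\|\partial_lv_j-\partial_jv_l\|_2^2 ,
\]
and therefore $n(v-v_0)$ is small. The identity $n\nabla H=H(q+iv)+(n-|H|^2)\nabla H$ now shows that $n^2\nabla H-inv_0H$ is small. With $z=v_0/(2\pi n)$, the square of its norm equals
\[
 4\pi^2n^4\sum_a|a-z|^2|c_a|^2 .
\]
This is at least $\pi^2n^4(n-p)$, because at most one $a\in\Z^k$ satisfies $|a-z|<1/2$.
\end{proof}

To apply the lemma we lift a function on $\R^d$ to $\R^d\times\T^k$. The lifting by products of Fej\'er kernels is a classical device from the theory of lacunary series, compare \cite{Me68}.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $K$ be a large integer, to be fixed at the end, and let $m\ge2K$ be an integer. We write $X\preceq Y$ if $X\le C^mY$ with a constant $C$ that depends on $d$ and $\rho$, but not on $K$ or $m$. Set
\[
 k=dm,\qquad B=2^m,\qquad\eta=2^{-Km},\qquad\varepsilon=\eta^{1/4},\qquad s=\eta\,2^{m^2}.
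\]
Note that $1/s\le\eta$.

\vspace{2mm}

\textbf{Step 1. The target.}
We write $a\in\Z^k$ as $(a_{j,i})$ with $1\le j\le d$ and $1\le i\le m$, and define a linear map $L:\R^k\to\R^d$ by
\[
 (La)_j=10s\sum_{i=1}^ma_{j,i}(8B)^{i-1}.
\]
By considering the lowest nonzero digit modulo $8B$, we see that
\begin{equation}\label{eq:sep}
 |La|_\infty\ge10s\qquad\text{for }a\in\Z^k,\ 0<|a|_\infty<8B .
\end{equation}
By the pigeonhole principle there is a number $\lambda_0$ for which the set
\[
 S=\{a\in\{1,\dots,B\}^k:|a|^2=\lambda_0\}
\]
has $M\ge B^k/(kB^2)$ elements. Hence $s^d/M\preceq\eta$. Let
\[
 \sigma=\frac1M\sum_{a\in S}\delta_{La}.
\]
This measure is supported in $[0,R_m]^d$, where $R_m=10s(8B)^m=10\eta\,2^{2m^2+3m}$. We assume that a unit vector $\psi$ satisfies
\begin{equation}\label{eq:ass}
 W(|\psi|^2,\rho)\le\eta/R_m,\qquad W(|\hat\psi|^2,\sigma)\le\eta s,
\end{equation}
and derive a contradiction.

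\vspace{2mm}

\textbf{Step 2. Decomposition into weak components.}
For $a\in S$ let $U_a$ be the ball of radius $s$ about $La$, and let $\mu_a=\int_{U_a}|\hat\psi|^2$. The test function $\min(s,\dist(\xi,LS))$ in \eqref{eq:ass} shows that $|\hat\psi|^2$ has mass at most $\eta$ outside these balls.

Let $S'=\{a\in S:\mu_a>2/M\}$. If $S'$ is not empty, the test function $(s-\dist(\xi,\bigcup_{a\in S'}U_a))_+$ and \eqref{eq:sep} give
\[
 \frac12\sum_{a\in S'}\mu_a\le\sum_{a\in S'}\Big(\mu_a-\frac1M\Big)\le\eta .
\]
Define $f$ by restricting $\hat\psi$ to the balls $U_a$ with $a\in S\setminus S'$. Then $\|f-\psi\|_2^2\le3\eta$ and
\begin{equation}\label{eq:weak}
 f(x)=\sum_{a\in\Z^k}f_a(x)e(La\cdot x),\qquad \|f_a\|_\infty^2\lesssim s^d/M\preceq\eta ,
\end{equation}
where $\hat f_a$ is supported in the ball of radius $s$ about $0$, and $f_a=0$ for $a\notin S\setminus S'$. The bound in \eqref{eq:weak} is the Cauchy--Schwarz inequality on the Fourier side.

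\vspace{2mm}

\textbf{Step 3. Correction of the modulus.}
The spectrum of $|f|^2$ lies in $[-2R_m,2R_m]^d$. By dilating a fixed real Schwartz function we obtain $\kappa$ with $\hat\kappa=1$ on this cube, $\|\kappa\|_1\lesssim1$, $\|\nabla\kappa\|_1\lesssim R_m$ and $\int|x||\kappa|\lesssim1/R_m\le\eta$. Then
\[
 |f|^2-\rho=(|f|^2-|\psi|^2)*\kappa+(|\psi|^2-\rho)*\kappa+(\rho*\kappa-\rho).
\]
By Step 2, \eqref{eq:conv}, \eqref{eq:ass} and $\|\nabla\rho\|_1\le2J$, this function has $L^1$-norm $\lesssim\sqrt\eta$. Let $f_*=\sqrt\rho\,f/|f|$, with $f/|f|=1$ at the zeros of $f$. Since $(|f|-\sqrt\rho)^2\le\big||f|^2-\rho\big|$, we obtain
\begin{equation}\label{eq:star}
 |f_*|^2=\rho,\qquad\|f-f_*\|_2\lesssim\varepsilon .
\end{equation}

\vspace{2mm}

\textbf{Step 4. Lifting to the torus.}
Let $F_N$ and $G_N$ be the Fej\'er kernels on $\T$ and on $\R$ with Fourier transform $(1-|\cdot|/N)_+$. Put
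\[
 V^\pm(y)=\prod_{i=1}^k(2F_{2B}\pm F_B)(y_i),\qquad \tau^\pm(x)=\prod_{j=1}^d(2G_{2s}\pm G_s)(x_j),
\]
and $V=V^-$, $\tau=\tau^-$. Then $|V|\le V^+$ and $|\tau|\le\tau^+$. The frequencies of $V^\pm$ satisfy $|a|_\infty<2B$, and the spectra of $\tau^\pm$ lie in $[-2s,2s]^d$. The functions $\hat V$ and $\hat\tau$ take values in $[0,1]$ and equal $1$ for $|a|_\infty\le B$ and $|\xi|_\infty\le s$, respectively. Define
\[
 H(x,y)=\int_{\R^d}\tau(x-z)f_*(z)V(y-L^{\mathsf T}z)\,dz=\sum_{|a|_\infty<2B}h_a(x)e(a\cdot y)
\]
for $x\in\R^d$ and $y\in\T^k$. We have
\begin{equation}\label{eq:bounded}
 |H(x,y)|\le\|\rho\|_\infty^{1/2}\int\tau^+(x-z)V^+(y-L^{\mathsf T}z)\,dz=3^{k+d}\|\rho\|_\infty^{1/2}\preceq1 ,
\end{equation}
because by \eqref{eq:sep} only the constant term of $V^+$ contributes to the integral.

The function $h(x)=H(x,L^{\mathsf T}x)=\sum_ah_a(x)e(La\cdot x)$ is obtained from $f_*$ by the Fourier multiplier $\sum_a\hat V(a)\hat\tau(\xi-La)$. The summands have disjoint supports by \eqref{eq:sep}. Thus the multiplier takes values in $[0,1]$ and equals $1$ on the spectrum of $f$. It follows from \eqref{eq:star} that $\|h\|_2\le1$ and
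\begin{equation}\label{eq:close}
 \sum_a\|h_a-f_a\|_2^2=\|h-f\|_2^2\lesssim\varepsilon^2 .
\end{equation}

\vspace{2mm}

\textbf{Step 5. The two error terms in Lemma \ref{lem:rigid}.}
The operator $\Delta_y+4\pi^2\lambda_0$ annihilates the terms of $H$ with $a\in S$. For all other terms we have $f_a=0$. Hence \eqref{eq:close} yields
\begin{equation}\label{eq:eigen}
 \int_{\R^d}\|(\Delta_y+4\pi^2\lambda_0)H(x,\cdot)\|_2^2\,dx\preceq\varepsilon^2 .
\end{equation}

Next let $n_b=\sum_{a-a'=b}h_a\overline{h_{a'}}$ for $|b|_\infty<4B$, so that
\[
 |H(x,y)|^2=\sum_bn_b(x)e(b\cdot y),\qquad|h(x)|^2=\sum_bn_b(x)e(Lb\cdot x).
\]
Each $n_b$ has its spectrum in $[-4s,4s]^d$. By \eqref{eq:sep}, the terms of the second sum have disjoint spectra, and $n_0$ is exactly the part of $|h|^2$ with frequencies in $[-5s,5s]^d$. From \eqref{eq:star}, \eqref{eq:bounded} and \eqref{eq:close} we get
\[
 \big\||h|^2-\rho\big\|_2\le(\|h\|_\infty+\|f_*\|_\infty)\|h-f_*\|_2\preceq\varepsilon .
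\]
The part of $\rho$ with frequencies outside $[-5s,5s]^d$ has $L^2$-norm at most $\|\nabla\rho\|_2/s\lesssim\varepsilon$. Consequently
\begin{equation}\label{eq:flat}
 \|n_0-\rho\|_2^2\preceq\varepsilon^2,\q\int_{\R^d}\big\||H(x,\cdot)|^2-n_0(x)\big\|_2^2\,dx=\sum_{b\ne0}\|n_b\|_2^2\preceq\varepsilon^2 .
\end{equation}

\vspace{2mm}

\textbf{Step 6. The contradiction.}
Let $p(x)=\max_a|h_a(x)|^2$. We apply Lemma \ref{lem:rigid} to $H(x,\cdot)$ with $N=2B$ and integrate over $x$. By \eqref{eq:bounded}, \eqref{eq:eigen} and \eqref{eq:flat},
\[
 \int n_0^4(n_0-p)\preceq\varepsilon^2 .
\]
Thus at most points a single component carries almost all of the energy. However, each component is weak. Indeed,
\[
 p\le2\max_a|f_a|^2+2\sum_a|h_a-f_a|^2 .
\]
Since $n_0\preceq1$ and $\int n_0=\|h\|_2^2\le1$, the estimates \eqref{eq:weak} and \eqref{eq:close} give $\int n_0^4p\preceq\eta+\varepsilon^2$. Therefore $\int n_0^5\preceq\varepsilon^2$. By \eqref{eq:flat} also $\int|n_0-\rho|^5\preceq\varepsilon^2$, and we conclude that
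\[
 0<\int\rho^5\le C^m2^{-Km/2}.
\]
The constant $C$ does not depend on $K$. We fix $K$ with $2^{K/2}>C$. Then \eqref{eq:ass} is impossible for all large $m$.

Given a large $R$, choose the largest $m$ with $R_m\le R$. Then $\log_2R=2m^2+O(m)$, and so
\[
 \eta/R_m\ge R^{-1}e^{-C\sqrt{\log R}},\qquad\eta s=2^{m^2-2Km}\ge R^{1/2}e^{-C\sqrt{\log R}}
\]
with a new constant $C$. This proves the theorem.
\end{proof}

\begin{remarks}
(i) The points of the target are $R^{1/2-o(1)}$ apart, so each of them is very well resolved by a diffraction-limited spot. The uncertainty principle enters only through \eqref{eq:weak}.

(ii) The equation $|a|^2=\lambda_0$ is used only in \eqref{eq:eigen}. Some structure of this kind is indispensable. On an arithmetic progression, an ultraflat polynomial has almost constant modulus although all its coefficients have the same size.
\end{remarks}

\section{Sufficient condition for approximation}\label{S4}
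We now turn to the construction. The transport map to a singular target is in general discontinuous, and the method of stationary phase does not apply. Instead we use convexity, which makes the local oscillation of the map small on average.

\begin{lemma}\label{lem:osc}
Let $\varphi$ be convex on $\R^d$ with $\nabla\varphi\in[0,R]^d$ almost everywhere, and let $w>0$. At the points $y$ where $\varphi$ is differentiable, put
\[
 \omega(y)=\operatorname*{ess\,sup}_{|x-y|\le3w}|\nabla\varphi(x)-\nabla\varphi(y)| .
\]
Then $\int\omega r\lesssim wR\|\nabla r\|_1$ for every nonnegative $r\in W^{1,1}(\R^d)$.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{eq:phiy}
 \varphi_y(x)=\varphi(x)-\varphi(y)-\nabla\varphi(y)\cdot(x-y)
\end{equation}
is convex and nonnegative. Its gradient on the ball $B(y,3w)$ is therefore bounded by $w^{-1}\sup_{B(y,4w)}\varphi_y$. By the sub-mean value property, this supremum is at most $2^d$ times the mean of $\varphi_y$ over $B(y,8w)$. Thus
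\[
 \omega(y)\lesssim w^{-d-1}\int_{|h|\le8w}\big(\varphi(y+h)+\varphi(y-h)-2\varphi(y)\big)\,dh .
\]
Integrate against $r$ and apply \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
Set $w=(JR)^{-1/2}$. Since $R\ge J$, we have
\begin{equation}\label{eq:scales}
 J\le1/w\le R,\qquad wRJ=1/w,\qquad w^2J=1/R .
\end{equation}
Fix an even real function $g\in C_c^\infty(B(0,1))$ with $\|g\|_2=1$. Let
\[
 g_y(x)=w^{-d/2}g\big((x-y)/w\big),\qquad\theta=g_0^2 .
\]
By Plancherel's theorem, every $f\in L^2(\R^d)$ satisfies
\begin{equation}\label{eq:spec}
 \int|\mathcal F(g_yf)|^2\,dy=|\hat f|^2*|\widehat{g_0}|^2,\qquad\|g_yf\|_2^2=(|f|^2*\theta)(y).
\end{equation}
We prove (i) and (ii) together.

\vspace{2mm}

\textbf{Step 1. Construction of $\psi$.}
In case (i), let $\varphi$ be the potential of Theorem \ref{thm:brenier} for $\nu=\sigma$. Set $\rho_0=\rho$ and $a_0=\sqrt\rho$, and let $\rho_j=a_j=0$ for $j\in\Z^d\setminus\{0\}$.

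In case (ii) we fold the target into a single cube. For $j\in\Z^d$ define a measure $\nu_j$ on $[0,R)^d$ by $\nu_j(Z)=\sigma(Z+Rj)$. Let $\varphi$ be the potential for $\nu=\sum_j\nu_j$, and put
\[
 \rho_j(x)=\rho(x)\,\frac{d\nu_j}{d\nu}(\nabla\varphi(x)).
\]
Let $a_j$ be the function that Lemma \ref{lem:root} associates with $r=\rho_j*\theta$. The lemma applies because $\sqrt{r(x)}=\|g_0(x-\cdot)\|_{L^2(\rho_j)}$, which gives $\|\nabla\sqrt r\|_2^2\lesssim\|\rho_j\|_1/w^2$ by the triangle inequality.

Write $M_j=\|\rho_j\|_1$. In both cases $\sum_j\rho_j=\rho$, and
\begin{equation}\label{eq:push}
 \int u\,d\sigma=\sum_j\int u(Rj+\nabla\varphi(x))\rho_j(x)\,dx
\end{equation}
for all bounded continuous $u$. Moreover,
\begin{equation}\label{eq:aj}
 \|a_j\|_2^2=M_j,\qquad\|\nabla a_j\|_2^2\lesssim M_j/w^2 .
\end{equation}
We define
\[
 b_j(x)=a_j(x)e(Rj\cdot x),\qquad b=\sum_jb_j,\qquad\Phi=\varphi*\theta,\qquad\psi=e(\Phi)b .
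\]
In case (ii) the spectra of the $b_j$ lie in the disjoint cubes $Q_j=Rj+[-R/4,R/4]^d$. Thus the $b_j$ are orthogonal in both cases, and $\|\psi\|_2=1$.

\vspace{2mm}

\textbf{Step 2. The position density.}
We claim that
\begin{equation}\label{eq:pos}
 W(|\psi|^2,\rho)=W(|b|^2,\rho)\lesssim1/R .
\end{equation}
In case (i) the distance is zero. In case (ii) the Fourier transforms of $|b|^2$ and $\sum_j|a_j|^2$ agree on $(-R/2,R/2)^d$. There is a probability density with spectrum in this cube and first moment $\lesssim1/R$. Convolving both functions with it and using \eqref{eq:conv}, we get $W(|b|^2,\sum_j|a_j|^2)\lesssim1/R$. Lemma \ref{lem:root} gives $W(\sum_j|a_j|^2,\rho*\theta)\lesssim1/R$. Since $\theta$ is even, \eqref{eq:second} gives $W(\rho*\theta,\rho)\lesssim w^2J=1/R$. This proves \eqref{eq:pos}.

\vspace{2mm}

\textbf{Step 3. Local linearization of the phase.}
Fix a bounded $1$-Lipschitz function $u$. We have to show that $\int u|\hat\psi|^2=\int u\,d\sigma+O(1/w)$. By \eqref{eq:spec} and \eqref{eq:conv},
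\begin{equation}\label{eq:loc}
 \int u|\hat\psi|^2=\iint u(\xi)|\mathcal F(g_y\psi)(\xi)|^2\,d\xi\,dy+O(1/w).
\end{equation}
As $\theta$ is even, we can write, with $\varphi_y$ from \eqref{eq:phiy},
\[
 \Phi(x)=\varphi(y)+\nabla\varphi(y)\cdot(x-y)+(\varphi_y*\theta)(x).
\]
On $B(y,3w)$ we have $0\le\varphi_y\le3w\,\omega(y)$. Hence the derivatives of order $l\ge0$ of $\varphi_y*\theta$ are $O_l(w^{1-l}\omega(y))$ on $B(y,2w)$. Choose a real $\zeta\in C_c^\infty(B(0,2))$ with $\zeta=1$ on $B(0,1)$, and put
\[
 \chi_y(x)=\zeta\big((x-y)/w\big)(\varphi_y*\theta)(x).
\]
Rescaling and integrating by parts $d+2$ times, we obtain $\int|\xi||\widehat{\chi_y}|\lesssim\omega(y)$.

Up to a unimodular constant, $g_y\psi$ equals $e(\nabla\varphi(y)\cdot x)\,e(\chi_y)\,g_yb$. By Lemma \ref{lem:phase} and \eqref{eq:spec}, the double integral in \eqref{eq:loc} therefore differs from
\[
 I=\iint u(\xi+\nabla\varphi(y))|\mathcal F(g_yb)(\xi)|^2\,d\xi\,dy
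\]
by at most a constant times $\int\omega\,(|b|^2*\theta)$. Now $\omega\le\sqrt d\,R$, and
\[
 \|(|b|^2-\rho)*\theta\|_1\lesssim1/(wR)
\]
by \eqref{eq:conv} and \eqref{eq:pos}. Together with Lemma \ref{lem:osc} and \eqref{eq:scales} this gives
\[
 \int\omega\,(|b|^2*\theta)\lesssim\int\omega\,(\rho*\theta)+\frac1w\lesssim wRJ+\frac1w=\frac2w .
\]
It remains to prove that $I=\int u\,d\sigma+O(1/w)$.

\vspace{2mm}

\textbf{Step 4. Interference between different cubes.}
Let $S_j(y,\xi)=\mathcal F(g_yb_j)(\xi)$ and expand $I=\sum_{j,l}I_{jl}$, where
\[
 I_{jl}=\iint u(\xi+\nabla\varphi(y))\,S_j\overline{S_l}\,d\xi\,dy .
\]
Terms with $j\ne l$ occur only in case (ii). For these terms $\iint S_j\overline{S_l}=\langle b_j,b_l\rangle=0$, so we may subtract the constant $u(Rj)$ from $u$. Let $\beta_j(\xi)=1+w\dist(\xi,Q_j)$. Since $wR\ge1$,
\[
 |u(\xi+\nabla\varphi(y))-u(Rj)|\lesssim R\,\beta_j(\xi),\qquad\beta_j(\xi)\beta_l(\xi)\ge\tfrac12wR|j-l|_\infty .
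\]
By \eqref{eq:spec} and the rapid decay of $\hat g$, we also have $\iint\beta_j^{2d+4}|S_j|^2\lesssim M_j$. The Cauchy--Schwarz inequality yields
\[
 |I_{jl}|\lesssim\frac{R}{(wR|j-l|_\infty)^{d+1}}\iint(\beta_j\beta_l)^{d+2}|S_j||S_l|
 \lesssim\frac1w\,\frac{\sqrt{M_jM_l}}{|j-l|_\infty^{d+1}} .
\]
As $\sum_jM_j=1$, it follows that $\sum_{j\ne l}|I_{jl}|\lesssim1/w$.

\vspace{2mm}

\textbf{Step 5. The diagonal terms.}
Put $u_j(y)=u(Rj+\nabla\varphi(y))$. By \eqref{eq:spec} and \eqref{eq:aj},
\[
 \Big|I_{jj}-\int u_j\,(|a_j|^2*\theta)\Big|\le\int|\xi|\,\big(|\widehat{a_j}|^2*|\widehat{g_0}|^2\big)(\xi)\,d\xi\lesssim\frac{M_j}w .
\]
Let $\Theta=\theta$ in case (i) and $\Theta=\theta*\theta$ in case (ii). Then
\[
 \big\||a_j|^2*\theta-\rho_j*\Theta\big\|_1\lesssim\frac{M_j}{wR}.
\]
In case (i) the left side vanishes, and in case (ii) the bound follows from Lemma \ref{lem:root} and \eqref{eq:conv}. The two densities have the same mass, and the oscillation of $u_j$ is at most $\sqrt d\,R$. Hence
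\[
 \sum_jI_{jj}=\sum_j\int u_j\,(\rho_j*\Theta)+O(1/w).
\]
Finally, $\Theta$ is supported in $B(0,2w)$. By \eqref{eq:push} and Lemma \ref{lem:osc}, the last sum differs from $\int u\,d\sigma$ by at most
\[
 \iint|\nabla\varphi(x+h)-\nabla\varphi(x)|\,\rho(x)\Theta(h)\,dh\,dx\le\int\omega\rho\lesssim wRJ=\frac1w .
\]
Since $1/w=\sqrt{JR}$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
If $T=R$, the upper bound is Theorem \ref{thm:suf}(i). If $T=1/\alpha$, use part (ii) with $C_dT$ in place of $R$. For the lower bound apply Theorem \ref{thm:nec} with $R'=Te^{-C\sqrt{\log T}}$ in place of $R$. This is admissible because $R'\le R$ and $\alpha\le1/T\le e^{-C\sqrt{\log R'}}/R'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heis}]
Let $\theta$ be as above, but with an arbitrary width $w>0$, and put $\rho'=\rho*\theta$. Then $W(\rho',\rho)\le w$, and $J(\rho')\le C/w$ as in Step 1. Theorem \ref{thm:suf}(ii) for $\rho'$ with $R=C/w$ gives a unit vector $\psi$ with $W(|\psi|^2,\rho)\lesssim w$ and $W(|\hat\psi|^2,\sigma)\lesssim1/w$. Take for $w$ a small multiple of $\alpha$.
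\end{proof}

\begin{remarks}
(i) In physical units the momentum is $2\pi\hbar\xi$, so a fixed bounded range of momenta corresponds to $R\asymp1/\hbar$. Corollary \ref{cor:rate} then says that, for a fixed regular $\rho$ and a small position error $\alpha$, the worst-case momentum error is
\[
 \frac{\hbar^{1+o(1)}}{\sqrt{\max(\alpha,\hbar)}} .
\]
It decreases from $\hbar^{1/2+o(1)}$ for phase-only control to the order $\hbar$ for a fixed tolerance $\alpha$.

(ii) Part (ii) of Theorem \ref{thm:suf} needs no moment condition on $\sigma$, because the construction assigns exactly the correct mass to each cube and the functions $b_j$ are exactly orthogonal. Even a very small error in these masses might have to be transported over an arbitrarily long distance.
\end{remarks}

\end{document}
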